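\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem*{HypME}{Hypothesis (ME)}
\theoremstyle{remark}
\newtheorem{remark}{\sc Remark}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\w{\omega}
\def\cF{\mathcal{F}}
\def\ind{\mathbf{1}}
\def\tX{\tilde X}
\def\tM{\tilde M}
\def\txi{\tilde\xi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[A short proof of the a.s.~invariance principle]
{A short proof of the almost sure invariance principle for random
walks in a space-time random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Rassoul-Agha and
Sepp\"al\"ainen that a random walk in a space-time i.i.d.~random
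environment satisfies an invariance principle in almost every
environment, provided its step has an annealed second moment and is
not determined by the environment. The proof rests on one inequality:
the variance of the quenched expectation of a Lipschitz function of
the steps is at most a constant times the mean distance between two
walkers in the same environment. No invariant measure, corrector or
Green function estimate is needed, and the only central limit theorem
used is Donsker's.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A random walk in a random environment is a Markov chain whose
transition matrix has itself been drawn at random. On $\Z^d$ an
environment is a stochastic matrix $\w=(\pi_{xy})_{x,y\in\Z^d}$. The
set $\Omega$ of environments carries the product $\sigma$-field and a
probability measure $\P$, with expectation $\E$. We call $\P$
i.i.d.~if the vectors $(\pi_{x,x+z})_{z\in\Z^d}$, indexed by
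$x\in\Z^d$, are independent and have a common law.

Given $\w$, the {\sl quenched law} $P_0^\w$ is the law of the Markov
chain $(X_n)_{n\ge0}$ with
\[
X_0=0,\qquad P_0^\w(X_{n+1}=y\,|\,X_n=x)=\pi_{xy}.
\]
Its average $P_0=\int P_0^\w\,\P(d\w)$ is the {\sl annealed law}. The
corresponding expectations are $E_0^\w$ and $E_0$.

Our subject is the space-time case, in which $d\ge2$, $\P$ is i.i.d.,
and, $\P$-a.s.,
\begin{equation}
\label{spacetime}
\pi_{0z}=0\quad\text{unless }z\cdot e_1=1.
\end{equation}
Here $e_1,\dots,e_d$ is the standard basis of $\R^d$. The first
coordinate serves as a clock: at time $k$ the walk is on {\sl level}
$k$, the set $\{x:x\cdot e_1=k\}$. Since different levels are
independent, the steps $\xi_k=X_k-X_{k-1}$ are i.i.d.~under $P_0$,
with law $p(z)=\E(\pi_{0z})$. A Brownian limit calls for a second
moment of $p$, and for some randomness to be left in the walk once
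$\w$ is known. These are the two parts of the hypothesis of
\cite{RS}.

\begin{HypME}
One has $\sum_z|z|^2p(z)<\infty$ and $\P(\sup_z\pi_{0z}<1)>0$.
\end{HypME}

Let
\[
v=\sum_z z\,p(z)\quad\text{and}\quad
\mathfrak D=\sum_z(z-v)(z-v)^t\,p(z)
\]
be the mean and covariance matrix of $p$. For $t\ge0$ put
\begin{equation}
\label{Bndef}
B_n(t)=\frac{X_{[nt]}-[nt]v}{\sqrt n},\qquad
\widetilde B_n(t)=\frac{X_{[nt]}-E_0^\w(X_{[nt]})}{\sqrt n},
\end{equation}
where $[\,\cdot\,]$ is the integer part. Write $D(I)$ for the
Skorohod space of $\R^d$-valued paths on an interval $I$, and
$Q_n^\w$ and $\widetilde Q_n^\w$ for the laws of $B_n$ and
$\widetilde B_n$ on $D([0,\infty))$ under $P_0^\w$. In Section
\ref{twowalks} we prove the main result of Rassoul-Agha and
Sepp\"al\"ainen \cite[Theorem 1]{RS}:

\begin{theorem}
\label{main}
Let $d\ge2$ and let $\P$ be i.i.d.~and satisfy \eqref{spacetime} and
Hypothesis {\rm(ME)}. Then the following hold for $\P$-a.e.~$\w$. The
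laws $Q_n^\w$ converge weakly to the law of a Brownian motion with
diffusion matrix $\mathfrak D$,
\begin{equation}
\label{meanlimit}
\lim_{n\to\infty}n^{-1/2}\max_{k\le n}|E_0^\w(X_k)-kv|=0,
\end{equation}
and the laws $\widetilde Q_n^\w$ have the same limit as $Q_n^\w$.
\end{theorem}

\begin{remark}
By a Brownian motion with diffusion matrix $\Gamma$ we mean
$\Gamma^{1/2}$ times a standard Brownian motion in $\R^d$. The matrix
may be singular, as $\mathfrak D$ always is. Donsker's theorem says
that if the steps $\xi_k$ are i.i.d.~with mean $v$ and finite
covariance matrix $\Gamma$, then $B_n$ converges weakly in $D([0,1])$
to this process. The annealed invariance principle is therefore
classical.
\end{remark}

Before \cite{RS}, the quenched central limit theorem at a fixed time
had been obtained without a small-noise assumption by B\'erard
\cite{Berard}, for nearest-neighbor walks in one space dimension with
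symmetric $p$, and by Boldrighini, Minlos and Pellegrinotti
\cite{BMP}, under a uniform exponential moment. Bolthausen and
Sznitman \cite{BS} had proved the invariance principle for
nearest-neighbor steps and $d\ge4$.

The proof in \cite{RS} follows the method of Kipnis and Varadhan
\cite{KV}. It constructs an invariant measure for the environment
seen from the particle and proves that it is ergodic. It then
approximates the walk by a martingale as in Maxwell and Woodroofe
\cite{MW}, controls the error by the theory of fractional
coboundaries of Derriennic and Lin \cite{DL}, and applies a
martingale invariance principle. The quantitative input is a bound on
the Green function of a random walk perturbed at the origin, adapted
from Ferrari and Fontes \cite{FF}. Joseph and Rassoul-Agha \cite{JR}
extended this proof to continuous space and to spatially mixing
environments.

A second method comes from \cite[Lemma 4.1]{BS}: an annealed
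invariance principle implies the quenched one if quenched
expectations of Lipschitz functionals have small variance. It has
been developed for ballistic walks in \cite{BZ,BSS,Scali}. In these
works the variance is split into martingale differences by revealing
the environment, the differences are bounded in terms of
intersections of two walks, and the intersections are counted by a
separate argument. It is remarked in \cite{JR} that this method should
also succeed for space-time environments, but that it would need the
same variance bound as the first method.

We take the second route. The reduction in Section \ref{general} is
that of Bolthausen and Sznitman, and we include its proof. Our
contribution is the variance bound, Lemma \ref{key}, which comes from
a single comparison. Run two walkers in the same environment and
reveal their steps one at a time, keeping the environment hidden.
Each walker carries a martingale, the annealed prediction of the
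functional given that walker's past. The product of the two
martingales has a drift only when the walkers meet, and this drift is
bounded. The distance between the walkers has nonnegative drift by
convexity, and a fixed positive drift when they meet. So the expected
product grows at most a constant times as fast as the expected
distance, which is $O(\sqrt n\,)$. The argument is the same in every
dimension and needs no truncation of the steps.

Reading collisions off the drift of the distance is the idea of
Tanaka's formula. A discrete Tanaka formula for this pair of walkers,
in one space dimension and with bounded steps, is used by Hass,
Drillick, Corwin and Corwin \cite{HDCC} to study moderate deviations.
The two drift relations are also discrete counterparts of the
martingale problem for sticky Brownian motions in Howitt and Warren
\cite{HW}. For \eqref{meanlimit} we use the known fact that the
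centered quenched mean is a martingale under $\P$; see \cite{FF,BRS}.

Throughout, $|\cdot|$ is the Euclidean norm, $A^t$ is the transpose of
$A$, and $\Var_\P$ is the variance of a function of $\w$ under $\P$.

\section{From the annealed to the quenched invariance principle
under a variance hypothesis}
\label{general}

In this section $\P$ is an arbitrary probability measure on $\Omega$,
and $B_n$ is defined by \eqref{Bndef} with an arbitrary vector $v$.

We use three textbook facts \cite[Sections 6, 12 and 16]{Bill}. First,
$D([0,T])$ is separable under the Skorohod metric $\rho$, which is
bounded by the uniform distance, and $\rho$-convergence to a
continuous path is uniform. Second, weakly convergent laws on a
separable metric space can be realized by random variables that
converge almost surely (Skorohod's representation). Third, weak
convergence in $D([0,T])$ for every $T>0$ implies weak convergence in
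$D([0,\infty))$.

\begin{theorem}
\label{transfer}
Suppose that under $P_0$ the processes $B_n$ converge weakly in
$D([0,1])$ to a Brownian motion $W$. Suppose also that for every
bounded Lipschitz function $F$ on $(D([0,1]),\rho)$,
\begin{equation}
\label{cond}
\Var_\P\bigl(E_0^\w F(B_n)\bigr)=O(n^{-1/2}).
\end{equation}
Then, for $\P$-a.e.~$\w$, $Q_n^\w$ converges weakly to the law of $W$
on $D([0,\infty))$.
\end{theorem}

\begin{proof}
The variances in \eqref{cond} are summable along the cubes $n=j^3$.
Hence, for each $F$, the series
$\sum_j\bigl(E_0^\w F(B_{j^3})-E_0F(B_{j^3})\bigr)^2$ is finite
$\P$-a.s., and so $E_0^\w F(B_{j^3})\to EF(W)$, $\P$-a.s. Countably
many functions $F$ suffice to test weak convergence (see Appendix
\ref{tests}). Thus, for $\P$-a.e.~$\w$, $B_{j^3}$ converges weakly to
$W$ in $D([0,1])$ under $P_0^\w$.

Fix such an $\w$. By Skorohod's representation there are processes
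$\beta_j$, distributed as $B_{j^3}$ under $P_0^\w$, that converge
a.s.~to $W$, uniformly on $[0,1]$. Given $T>0$, let $j=j(n)$ be the
least integer with $j^3\ge nT$, and set $c_n=j^3/n$. Then $c_n\ge T$,
$c_n\to T$, and by \eqref{Bndef}
\[
B_n(t)=\sqrt{c_n}\,B_{j^3}(t/c_n),\qquad 0\le t\le T.
\]
So on $[0,T]$ the process $B_n$ has the law of
$\sqrt{c_n}\,\beta_{j(n)}(\,\cdot\,/c_n)$. Since $W$ is continuous,
the latter converges a.s., uniformly on $[0,T]$, to
$\sqrt T\,W(\,\cdot\,/T)$, which has the law of $W$. As $T$ is
arbitrary, the theorem follows.
\end{proof}

\section{Two walks in a space-time i.i.d.~random environment}
\label{twowalks}

We now assume the hypotheses of Theorem \ref{main}. One lemma will
give both \eqref{cond} and \eqref{meanlimit}.

Let $X$ and $\tX$ be two walks that are independent given $\w$, with
joint annealed law
\[
P_{0,0}=\int P_0^\w\otimes P_0^\w\,\P(d\w)
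\]
and expectation $E_{0,0}$. Their steps are $\xi_k$ and $\txi_k$, and
$\cF_k=\sigma(X_i,\tX_i:i\le k)$. If $x_0=\tilde x_0=0$ and
$x_k,\tilde x_k$ lie on level $k$, independence of the levels gives
\[
P_{0,0}(X_k=x_k,\ \tX_k=\tilde x_k\text{ for }k\le n)
=\prod_{k=0}^{n-1}
\E(\pi_{x_kx_{k+1}}\pi_{\tilde x_k\tilde x_{k+1}}).
\]
Consequently
\begin{equation}
\label{pair}
P_{0,0}(\xi_{k+1}=z,\ \txi_{k+1}=\tilde z\,|\,\cF_k)=
\begin{cases}
p(z)p(\tilde z)&\text{if }X_k\ne\tX_k,\\
\E(\pi_{0z}\pi_{0\tilde z})&\text{if }X_k=\tX_k.
\end{cases}
\end{equation}
In both cases each of the two steps has conditional law $p$. Define
\[
\sigma^2=\sum_z|z-v|^2p(z),\qquad
\delta=\sum_{z,\tilde z}|z-\tilde z|\,\E(\pi_{0z}\pi_{0\tilde z}).
\]
The first part of (ME) makes both numbers finite. The second part
says that with positive probability $\pi_{0\,\cdot}$ charges two
distinct points, so $\delta>0$.

\begin{lemma}
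\label{key}
Let $f:(\R^d)^n\to\R$ be $1$-Lipschitz in each of its $n$ variables.
Then
\[
\Var_\P\bigl(E_0^\w f(\xi_1,\dots,\xi_n)\bigr)
\le\frac{\sigma^2}{\delta}\,E_{0,0}|X_n-\tX_n|
\le\frac{2\sigma^3}{\delta}\,\sqrt n.
\]
\end{lemma}

\begin{proof}
For $0\le k\le n$ let
$f_k(z_1,\dots,z_k)=E_0f(z_1,\dots,z_k,\xi_{k+1},\dots,\xi_n)$, which
is again $1$-Lipschitz in each variable. Put
\[
M_k=f_k(\xi_1,\dots,\xi_k),\qquad
\tM_k=f_k(\txi_1,\dots,\txi_k),\qquad Y_k=X_k-\tX_k.
\]
These are square-integrable because $p$ has a second moment. All
three are $(\cF_k)$-martingales under $P_{0,0}$, because given $\cF_k$
each of the next two steps has law $p$. We have $M_0=\tM_0=E_0f$, and
the walks are independent given $\w$, so
\begin{equation}
\label{replica}
\Var_\P(E_0^\w f)=E_{0,0}(M_n\tM_n-M_0\tM_0).
\end{equation}

We compare the drifts of $M_k\tM_k$ and $|Y_k|$. Given $\cF_k$, we
have $M_{k+1}=g(\xi_{k+1})$ with $g$ a $1$-Lipschitz function. Its
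conditional variance is therefore at most
$\sum_z(g(z)-g(v))^2p(z)\le\sigma^2$, and the same holds for
$\tM_{k+1}$. By \eqref{pair}, $M_{k+1}$ and $\tM_{k+1}$ are
conditionally independent when $Y_k\ne0$. When $Y_k=0$ we use the
Cauchy--Schwarz inequality. This gives
\begin{equation}
\label{drift1}
\begin{split}
E_{0,0}(M_{k+1}\tM_{k+1}-M_k\tM_k\,|\,\cF_k)
&=\Cov(M_{k+1},\tM_{k+1}\,|\,\cF_k)\\
&\le\sigma^2\,\ind\{Y_k=0\}.
\end{split}
\end{equation}
On the other hand, $E_{0,0}(|Y_{k+1}|\,|\,\cF_k)\ge|Y_k|$ by Jensen's
inequality, and by \eqref{pair} the left side equals $\delta$ when
$Y_k=0$. Thus
\begin{equation}
\label{drift2}
E_{0,0}(|Y_{k+1}|-|Y_k|\,|\,\cF_k)\ge\delta\,\ind\{Y_k=0\}.
\end{equation}
Take expectations in \eqref{drift1} and \eqref{drift2} and sum over
$k<n$. In view of \eqref{replica},
\[
\Var_\P(E_0^\w f)\le\sigma^2\sum_{k=0}^{n-1}P_{0,0}(Y_k=0)
\le\frac{\sigma^2}{\delta}\,E_{0,0}|Y_n|.
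\]
Finally, $E_{0,0}|Y_n|\le2E_0|X_n-nv|\le2\sigma\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Write $C=2\sigma^3/\delta$. Let $F$ be a bounded Lipschitz function on
$D([0,1])$, whose Lipschitz constant we may take to be $1$. On $[0,1]$
we have $B_n(t)=n^{-1/2}\sum_{k\le nt}(\xi_k-v)$. Adding a vector $z$
to one step moves this path by at most $|z|/\sqrt n$ in the uniform
distance, and hence in $\rho$. So $\sqrt n\,F(B_n)$ is a function of
$\xi_1,\dots,\xi_n$ to which Lemma \ref{key} applies, and
\[
\Var_\P\bigl(E_0^\w F(B_n)\bigr)\le Cn^{-1/2}.
\]
Donsker's theorem supplies the other hypothesis of Theorem
\ref{transfer}, with diffusion matrix $\mathfrak D$. This proves the
claim about $Q_n^\w$.

Next let $m_k(\w)=E_0^\w(X_k)-kv$. Then
\[
m_{k+1}-m_k=\sum_{x:\,x\cdot e_1=k}P_0^\w(X_k=x)
\Bigl(\sum_z z\,\pi_{x,x+z}-v\Bigr).
\]
The weights $P_0^\w(X_k=x)$ depend only on the levels below $k$. Each
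term in parentheses depends only on level $k$ and has mean zero. So
$(m_k)$ is a mean-zero martingale under $\P$. Lemma \ref{key}, applied
to each coordinate of $\xi_1+\dots+\xi_n$, gives
$\E|m_n|^2\le dC\sqrt n$. By Doob's inequality
$\E\max_{k\le n}|m_k|^2\le4\,\E|m_n|^2$, we get
\begin{equation}
\label{dyadic}
\E\sum_{j\ge1}2^{-j}\max_{k\le2^j}|m_k|^2
\le4dC\sum_{j\ge1}2^{-j/2}<\infty.
\end{equation}
The terms of the series on the left therefore tend to $0$, $\P$-a.s.
For $2^{j-1}<n\le2^j$, the quantity $n^{-1}\max_{k\le n}|m_k|^2$ is at
most twice the $j$th term. This proves \eqref{meanlimit}.

Lastly, $B_n(t)-\widetilde B_n(t)=n^{-1/2}m_{[nt]}(\w)$. For
$\P$-a.e.~$\w$ this tends to $0$ uniformly on bounded time intervals,
by \eqref{meanlimit}. Hence $\widetilde Q_n^\w$ has the same limit as
$Q_n^\w$.
\end{proof}

\begin{remark}
The proof gives slightly more than was stated. It uses only that the
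levels are independent, that the vectors $(\pi_{x,x+z})_z$ have a
common law, and that they are {\sl pairwise} independent within each
level. Also, the weight $2^{-j}$ in \eqref{dyadic} can be replaced by
$2^{-j/2}j^{-1-2\varepsilon}$ for any $\varepsilon>0$. This shows that
$\max_{k\le n}|E_0^\w(X_k)-kv|
=o\bigl(n^{1/4}(\log n)^{1/2+\varepsilon}\bigr)$, $\P$-a.s.
\end{remark}

\appendix
\section{A countable family of Lipschitz test functions}
\label{tests}

The proof of Theorem \ref{transfer} used the following standard fact.

\begin{lemma}
On a separable metric space $(S,\rho)$ there is a countable family of
bounded Lipschitz functions with this property: if $\mu_n$ and $\mu$
are Borel probability measures and $\int F\,d\mu_n\to\int F\,d\mu$ for
all $F$ in the family, then $\mu_n$ converges weakly to $\mu$.
\end{lemma}

\begin{proof}
Let $U$ range over the finite unions of sets from a countable base,
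and $\ell$ over the positive integers. Take the functions
$F_{U,\ell}(w)=\min\{1,\ell\rho(w,S\setminus U)\}$, with
$F_{S,\ell}=1$. They increase to $\ind_U$ as $\ell\to\infty$. If $G$
is open and $U\subset G$, then
$\liminf_n\mu_n(G)\ge\int F_{U,\ell}\,d\mu$. Letting $\ell\to\infty$
and then $U\uparrow G$ gives $\liminf_n\mu_n(G)\ge\mu(G)$, which is
the portmanteau criterion for weak convergence.
\end{proof}

\end{document}
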